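\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{euscript}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\crit}{\EuScript{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{The equation $P(f)=Q(g)$ and the Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Pakovich: for rational functions $P,Q$ without common critical values, the equation $P(f)=Q(g)$ is solvable in non-constant functions meromorphic on $\C$ exactly when $(\deg P-1)(\deg Q-1)<2$. The absence of solutions is deduced from the Liouville theorem by one rescaling and one estimate. The proof uses neither the irreducibility of the curve $P(x)=Q(y)$, nor its genus, nor the Picard theorem.
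\end{abstract}

\section{Introduction}

In the paper \cite{pak} F. Pakovich, extending a result of K. H. Ha and C. C. Yang \cite{hy} about polynomials, determined when the functional equation
\begin{equation}\label{eq}
P(f)=Q(g)
\end{equation}
has meromorphic solutions, for rational functions $P,Q$ which share no critical value. For a non-constant rational function $R$, let $\crit(R)\subset\CP^1$ be the set of critical values of the map $R:\CP^1\to\CP^1$. By a \emph{solution} of \eqref{eq} we always mean a pair of non-constant functions $f,g$ meromorphic on $\C$ which satisfies it. Theorem 1.1 of \cite{pak} may be stated as follows.

\begin{theorem}\label{main}
Suppose that $P$ and $Q$ are rational functions of degrees $n\geq 1$ and $m\geq 1$ for which the sets $\crit(P)$ and $\crit(Q)$ are disjoint. A solution of \eqref{eq} exists if and only if $(n-1)(m-1)<2$.
\end{theorem}

The proof in \cite{pak} goes through the algebraic curve
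\begin{equation}\label{curve}
X=\{(x,y)\in\CP^1\times\CP^1:\ P(x)=Q(y)\}
\end{equation}
and has three steps. The curve is shown to be irreducible by means of monodromy groups. Its genus is found to be $(n-1)(m-1)$ by the Riemann--Hurwitz formula. Finally, one applies the Picard theorem \cite{pic} that a curve of genus at least two has no meromorphic parametrization.

The shortest earlier argument that we know is the standard geometric version of these steps. The curve $X$ is smooth of bidegree $(n,m)$, so intersection theory on $\CP^1\times\CP^1$ gives its irreducibility and the adjunction formula gives its genus. For polynomials $P,Q$ there is also the method of An, Wang and Wong \cite{aww} and of An and Diep \cite{ad}, which avoids the question of irreducibility by exhibiting two independent regular $1$-forms on each component. All these arguments leave the analytic part of the problem to the Picard theorem, which is usually derived from the uniformization theorem.

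In this paper we dispense with all three steps. If a solution exists, then there is one with bounded spherical derivatives. For such a solution, provided that $n\geq3$ and $m\geq 2$, we write down a function $\varphi\not\equiv0$ such that both $\varphi$ and $f\varphi$ are bounded. This contradicts the Liouville theorem. The only property of $X$ that we use is its compactness, and the only tool beyond elementary function theory is Marty's criterion, a form of the Arzel\`a--Ascoli theorem. For the remaining degrees we give explicit solutions, using the Jacobi elliptic functions when $n=m=2$.

The ideas that we combine are known. The rescaling is due to Zalcman \cite{zal} and Brody \cite{bro}, and Green \cite{gre} used it together with the Liouville theorem for subvarieties of complex tori. The functions $\varphi$ and $f\varphi$ come from classical differentials on $X$, of the kind used in \cite{aww}, \cite{ad}. Our contribution is the observation that the hypothesis on critical values bounds these two functions directly, so that no theory of algebraic curves is needed.

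As in \cite{pak}, the theorem yields a statement about generic pairs. We identify a rational function of degree $n$ with the point of $\CP^{2n+1}$ given by the coefficients of its numerator and denominator.

\begin{corollary}\label{gen}
If $n,m$ are positive integers and $(n-1)(m-1)\geq2$, then the pairs $P,Q$ for which \eqref{eq} has a solution lie in a proper algebraic subset of $\CP^{2n+1}\times\CP^{2m+1}$.
\end{corollary}

The second section contains the rescaling lemma with its proof. In the third section we prove Theorem \ref{main} and Corollary \ref{gen}.

\section{Solutions with bounded spherical derivatives}

Put $\br{x}=\sqrt{1+|x|^2}$. The spherical derivative of a holomorphic map $f:\C\to\CP^1$ is
$$f^\#=|f'|/\br{f}^2.$$
Near points where $f=\infty$ it is given by $f^\#=(1/f)^\#$, so it is continuous on $\C$.

We use Marty's criterion (see \cite{ahl}, Chapter 5) in the following form. If $f_j:\C\to\CP^1$ are holomorphic maps and the $f_j^\#$ are uniformly bounded on each compact set, then a subsequence converges locally uniformly to a holomorphic map $f:\C\to\CP^1$, and $f_j^\#\to f^\#$ along this subsequence.

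The next lemma is a case of the Zalcman--Brody lemma. We include the usual proof (cf. \cite{duv}).

\begin{lemma}\label{resc}
Let $P,Q$ be non-constant rational functions. If \eqref{eq} has a solution, then it has a solution with $f^\#+g^\#\leq1$ on $\C$.
\end{lemma}

\begin{proof}
Take a solution $f,g$ and put $\rho=f^\#+g^\#$. After a translation we have $\rho(0)>0$. For $j=1,2,\dots$ let $M_j$ be the maximum of $(j-|z|)\rho(z)$ on the disc $|z|\leq j$, attained at $z_j$. Then $M_j\geq j\rho(0)\to\infty$. Put
$$r_j=\frac1{2\rho(z_j)},\qquad f_j(w)=f(z_j+r_jw),\qquad g_j(w)=g(z_j+r_jw).$$
If $|w|\leq M_j$, then the point $z=z_j+r_jw$ satisfies $j-|z|\geq (j-|z_j|)/2$, and so $\rho(z)\leq2\rho(z_j)$ by the choice of $z_j$. Hence $f_j^\#+g_j^\#$ is at most $1$ for $|w|\leq M_j$ and equals $1/2$ at $w=0$.

By Marty's criterion a subsequence of the pairs $f_j,g_j$ converges. The two limit maps satisfy \eqref{eq}, and the sum of their spherical derivatives is at most $1$ on $\C$ and equals $1/2$ at $0$. Thus one of them is non-constant, and by \eqref{eq} so is the other.
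\end{proof}

\section{Equation $P(f)=Q(g)$}

\subsection{Disjoint sets of critical values}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Let $(n-1)(m-1)\geq2$. By symmetry we may take $n\geq3$ and $m\geq2$. Assume that a solution exists, choose it as in Lemma \ref{resc}, and put $F=P(f)=Q(g)$.

The norms of the differentials of $P$ and $Q$ in the spherical metric,
$$p(x)=\frac{|P'(x)|\,\br{x}^2}{\br{P(x)}^2},\qquad q(y)=\frac{|Q'(y)|\,\br{y}^2}{\br{Q(y)}^2},$$
are continuous on $\CP^1$ and vanish exactly at the critical points of $P$ and $Q$ respectively. Since $\crit(P)\cap\crit(Q)=\emptyset$, the function $\max\{p(x),q(y)\}$ has no zero on the compact set \eqref{curve}. So it is bounded below there by some $c>0$. The chain rule gives $F^\#=p(f)f^\#=q(g)g^\#$. As $f^\#\leq 1$ and $g^\#\leq1$, it follows that
\begin{equation}\label{one}
F^\#\geq \max\{p(f),q(g)\}\,f^\#g^\#\geq c\,f^\#g^\#.
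\end{equation}

Write $P=P_1/P_2$ and $Q=Q_1/Q_2$ in lowest terms. The continuous function $(|P_1(x)|^2+|P_2(x)|^2)/\br{x}^{2n}$ is positive on $\C$ and has a positive limit at infinity, and similarly for $Q$. Therefore, after decreasing $c$, at all finite points other than poles we have
\begin{equation}\label{two}
|P_2(x)|\,\br{P(x)}\geq c\br{x}^n,\qquad |Q_2(y)|\,\br{Q(y)}\geq c\br{y}^m.
\end{equation}

Since $f,g,F$ are non-constant, the formula
$$\varphi=\frac{f'g'}{F'\,P_2(f)\,Q_2(g)}$$
defines a meromorphic function $\varphi\not\equiv0$ on $\C$. Outside a discrete set, \eqref{one} and \eqref{two} give
$$|\varphi|=\frac{f^\#g^\#}{F^\#}\cdot\frac{\br{f}^2}{|P_2(f)|\,\br{F}}\cdot\frac{\br{g}^2}{|Q_2(g)|\,\br{F}}
\leq\frac{1}{c^3\br{f}^{n-2}\br{g}^{m-2}}\leq\frac1{c^3\br{f}}.$$
Thus the meromorphic functions $\varphi$ and $f\varphi$ are bounded. They have no poles, and by the Liouville theorem both are constant. Hence their ratio $f$ is constant, a contradiction.

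\medskip
\emph{Sufficiency.} If $n=1$, take $g(z)=z$ and $f=P^{-1}\circ Q$. The case $m=1$ is symmetric, so only $n=m=2$ remains.

The solvability of \eqref{eq} is unchanged when $P,Q$ are replaced by $\mu\circ P\circ\nu_1$ and $\mu\circ Q\circ\nu_2$, where $\mu,\nu_1,\nu_2$ are M\"obius transformations. A rational function of degree two has two critical points and two critical values, and moving both pairs to $0,\infty$ turns it into a multiple of $z^2$. So its critical values determine it up to a M\"obius change of the variable.

The four critical values of $P$ and $Q$ are distinct. We may therefore arrange first that $\crit(P)=\{0,\infty\}$ and $\crit(Q)=\{1,k^{-2}\}$, where $k^2\in\C\setminus\{0,1\}$, and then that
$$P(x)=x^2,\qquad Q(y)=\frac{1-y^2}{1-k^2y^2}.$$
For every $k^2\in\C\setminus\{0,1\}$ the Jacobi functions $\sn,\cn,\dn$ of modulus $k$ are non-constant, meromorphic on $\C$, and satisfy $\cn^2=1-\sn^2$ and $\dn^2=1-k^2\sn^2$ (see \cite{ww}, Chapters XXI and XXII). Hence $f=\cn/\dn$, $g=\sn$ is a solution.
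\end{proof}

The function $\varphi$ has the following origin. If $H=P_1(x)Q_2(y)-P_2(x)Q_1(y)$, then $\varphi\,dz$ is the pull-back under $(f,g)$ of the classical differential $dy/H_x=-dx/H_y$. In this sense the proof of necessity is a transcendental counterpart of Kapferer's proof that a smooth plane curve of degree at least three has no rational parametrization (see \cite{lem}). The rescaling and the Liouville theorem take the place of his comparison of degrees.

\subsection{Generic pairs}

\begin{proof}[Proof of Corollary \ref{gen}]
Regard $P_1,P_2$ and $Q_1,Q_2$ as binary forms of degrees $n$ and $m$, with Jacobian determinants $J_P$ and $J_Q$. The equations
$$J_P(x)=0,\qquad J_Q(y)=0,\qquad P_1(x)Q_2(y)=P_2(x)Q_1(y)$$
define an algebraic subset of $\CP^{2n+1}\times\CP^{2m+1}\times\CP^1\times\CP^1$. Its projection to $\CP^{2n+1}\times\CP^{2m+1}$ is algebraic, being the image of a projective algebraic set. Let $\Sigma$ be the union of this projection with the zero sets of the resultants of $P_1,P_2$ and of $Q_1,Q_2$.

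The complement of $\Sigma$ consists precisely of the pairs of degrees $n,m$ with no common critical value, and for these Theorem \ref{main} shows that there is no solution. This complement is non-empty, since it contains the pair $z^n$, $(z^m+1)/(z^m-1)$, whose sets of critical values are $\{0,\infty\}$ and $\{1,-1\}$.
\end{proof}

\end{document}
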